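\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Optimal insensitivity of Hawking radiation to an invariant Planck-scale cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking radiation is known to survive, up to corrections linear in the Planck length $\ell_P$, the invariant requirement that the two-point function not exceed $\ell_P^{-2}$. We determine how accurately it can survive. Every invariant cutoff that obeys this bound and keeps the vacuum stable leaves the Hawking temperature exact. The smallest possible correction to the spectrum decays as $\exp(-4\pi\lambda/\kappa\ell_P)$, where $\kappa$ is the surface gravity and $\lambda=1.875\ldots$ is the first root of $\cos\lambda\cosh\lambda=-1$. Exactly one cutoff reaches this limit, and we give it in closed form. If the emission rate must be nonnegative at all frequencies, the optimal constant drops from $\lambda$ to $\sqrt2$. On a general four-dimensional background, a covariant version of the cutoff changes the counting rate, greybody factors included, by less than any power of $\ell_P$.
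\end{abstract}

\maketitle

A large black hole radiates at a temperature $\kappa/2\pi$ far below the Planck scale \cite{hawking}. Yet the modes that carry the radiation have arbitrarily short wavelengths when they are followed back to the horizon \cite{jacobson}, and Fredenhagen and Haag traced the effect to the short-distance singularity of the two-point function \cite{FH}. We set $\hbar=c=1$ and write this function as $G=g(r)/4\pi^2$, where $r^2=\sigma$ is the squared invariant distance. Thus $r$ is real for spacelike and imaginary for timelike separations, and a massless scalar field has $g=g_0\equiv r^{-2}$. Apart from the greybody factor, the late-time emission rate in one partial wave is $\dot N_w=F(w)/w$, with \cite{ANOP}
\be\label{F}
F(w)=\frac1{4\pi^2}\int_{-\infty}^{\infty}d\tau\,e^{-iw\tau}g\big(is(\tau)\big),
\ee
\be
s(\tau)=\frac{U_1-U_2}{\kappa\sqrt{U_1U_2}}=\frac2\kappa\sinh\frac{\kappa\tau}{2}.
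\ee
Here $\tau=u_1-u_2$ is a difference of retarded times, $U=-\kappa^{-1}e^{-\kappa u}$ is the Kruskal coordinate, and the imaginary axis is approached from $\re r>0$. The same integral is the response rate of a detector with acceleration $\kappa$, with $w<0$ describing decays.

Agull\'o, Navarro-Salas, Olmo and Parker \cite{ANOP} proposed to test the role of Planckian physics through the invariant condition $|G|\le\ell_P^{-2}$, that is,
\be\label{bound}
|g|\le\ell^{-2},\qquad \ell\equiv\ell_P/2\pi .
\ee
They subtracted the ``out'' vacuum, excised the region where (\ref{bound}) fails, and found that $\dot N_w$ is lowered by a term of order $\kappa^2\ell_P/w$ (see also \cite{NJP}). This is tiny at typical frequencies, but it overtakes the thermal tail at $w\sim\kappa\ln(1/\kappa\ell_P)$. The energy flux fares worse. The subtracted and excised kernel $K(\tau)$ is even, integrable and zero near $\tau=0$. By the Riemann--Lebesgue lemma,
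\be
\int_0^\Omega F\,dw=\int d\tau\,K(\tau)\frac{\sin\Omega\tau}{\tau}\to0
\ee
as $\Omega\to\infty$. Taken at face value, the excision gives zero total luminosity, because negative rates cancel the thermal peak. Helfer also objected that it removes very few of the trans-Planckian precursors of the radiation \cite{helfer}.

Other invariant deformations have been studied. The shift $\sigma\to\sigma+\mathrm{const}$ \cite{shift,campo} gives power-law corrections and leaves $G$ unbounded. It is understood that Lorentz invariance and a stable vacuum lead to detailed balance \cite{CO,carballo}, and modified Unruh rates have been computed from spectral representations \cite{alkofer}. The closest result to ours is that of Hambli and Burgess \cite{HB}: Pauli--Villars regulators of mass $\Lambda$ contribute only terms of order $e^{-2\pi\Lambda/\kappa}$ to the energy flux at infinity. Exponential smallness is therefore not new in itself. However, their observable differs from (\ref{F}), and they did not impose (\ref{bound}), so that $\Lambda$ was arbitrary. To our knowledge, it has not been determined how much of Hawking's result is compatible with (\ref{bound}). We answer this question for all invariant cutoffs with a stable vacuum.\\

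At timelike separation, an invariant two-point function depends only on the signed proper time $s$:
\be
g(is)\equiv H(s)=\int dk\,\mu(k)e^{-iks}.
\ee
The real distribution $\mu(k)/2\pi$ is the rate at which an inertial detector loses the energy $k$. Without a cutoff, $\mu=k_+\equiv\max(k,0)$. The vacuum is stable if inertial detectors are never excited, that is, if $\mu$ is supported in $[0,\infty)$.

We shall use the Paley--Wiener theorem in the following form \cite{analysis}. If $|H|\le C$ and $\mu$ is supported in $[m,\infty)$, the Laplace transform $g(r)=\int dk\,\mu(k)e^{-kr}$ is holomorphic for $\re r>0$, has boundary values $H$, and obeys $|g|\le Ce^{-m\re r}$. Conversely, if a Laplace transform is bounded by a polynomial times $e^{-m\re r}$ in some right half-plane, the distribution is supported in $[m,\infty)$.

Accordingly, we call a cutoff \emph{admissible} if $g$ is holomorphic and obeys (\ref{bound}) for $\re r>0$, is real for $r>0$, and satisfies $r^2g(r)\to1$ as $r\to+\infty$. The last condition says that correlations at large spacelike distance are the usual ones. The function $g$ is universal: it does not depend on $\kappa$. We insert it directly in (\ref{F}), with no subtraction. We write $\delta g=g-g_0$ and define the \emph{threshold}
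\be
\Lambda=\inf\,\mathrm{supp}\,(\mu-k_+),
\ee
the energy up to which spontaneous emission in flat space is unchanged. With $\nu=w/\kappa$, we also define $Z$ by
\be\label{Zdef}
\dot N_w=\frac{Z}{2\pi}\,\frac1{e^{2\pi\nu}-1}.
\ee
We will prove the following statements about (\ref{F}).

(i) Every admissible cutoff gives a steady flux that obeys $F(w)=e^{-2\pi w/\kappa}F(-w)$ exactly. As $\kappa\to0$, the ratio of its luminosity to Hawking's tends to one.

(ii) The threshold fixes the size of the correction. At each fixed $\nu>0$,
\be\label{rate}
\limsup_{\kappa\to0}\ \kappa\ln|Z-1|=-2\Lambda .
\ee
Moreover, $Z-1$ is exponentially small at every frequency $w<\Lambda$.

(iii) Let $\lambda=1.8751\ldots$ be the first positive root of $\cos\lambda\cosh\lambda=-1$. Every admissible cutoff has
\be\label{main}
\Lambda\le\lambda/\ell\simeq11.78\,\ell_P^{-1},
\ee
and equality holds for exactly one of them.

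(iv) If $\dot N_w\ge0$ at all frequencies for arbitrarily small values of $\kappa$, then $\Lambda\le\sqrt2/\ell$. Conversely, there are admissible cutoffs with $\Lambda$ as close as desired to $\sqrt2/\ell$ for which $\dot N_w>0$ at all frequencies, for every sufficiently small $\kappa$.

Afterwards we will apply these cutoffs to the four-dimensional two-point function, first near the horizon and then on an arbitrary background.\\

Statement (i) follows from the analyticity argument familiar from \cite{CO,carballo}. Put $b=2/\kappa$. The map $\tau\mapsto ib\sinh(\tau/b)$ sends the strip $-\pi b<\mathrm{Im}\,\tau<0$ into the right half-plane, where $g$ is bounded. After smearing (\ref{F}) in $w$ with a test function of compact support, we may move the contour to the middle of the strip, $\tau=bt-i\pi b/2$. This gives
\be\label{I}
\begin{split}
F(w)&=\frac{b}{2\pi^2}\,e^{-\pi\nu}I(b),\\
I(b)&=\int_0^\infty dt\,\cos(2\nu t)\,g(b\cosh t).
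\end{split}
\ee
The integral converges absolutely and is even in $\nu$, which proves detailed balance. For $g_0$ it equals $\pi\nu/(b^2\sinh\pi\nu)$, which is Planck's law. Denoting by $\delta I$ the same integral of $\delta g$, we have
\be\label{Z}
Z-1=\frac{\sinh\pi\nu}{\pi\nu}\,b^2\,\delta I(b).
\ee
The whole spectrum is thus determined by $g$ at the macroscopic spacelike distances $r\ge2/\kappa$. If $\eta=\sup_{r\ge b}|r^2g-1|$, then $|\delta I|\le\eta/b^2$, and so
\be
\Big|\int_0^\infty F\,dw-\frac{\kappa^2}{48\pi}\Big|\le\frac{12\eta}{\pi^2}\,\frac{\kappa^2}{48\pi}.
\ee
Since $\eta\to0$ as $\kappa\to0$, this completes (i).

To bound the correction from above, consider $q(r)=r^2\delta g/(r+\ell)^2$. It obeys $|q|\le\ell^{-2}$, because $|r+\ell|^2\ge|r|^2+\ell^2$ for $\re r\ge0$. It is the Laplace transform of the convolution of $(\mu-k_+)''$ with $k_+e^{-\ell k}$, which is supported in $[\Lambda,\infty)$. Hence $|q|\le\ell^{-2}e^{-\Lambda\re r}$, and
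\be\label{dg}
|\delta g(r)|\le\Big(\frac1\ell+\frac1{|r|}\Big)^2e^{-\Lambda\re r}.
\ee
For $0<w<\Lambda$, write $\delta I=\frac12\int_{-\infty}^\infty dt\,e^{2i\nu t}\delta g(b\cosh t)$ and shift $t\to t+i\theta$, with $\sin\theta=w/\Lambda$. The real part of the argument of $\delta g$ becomes $b\cos\theta\cosh t$. Using (\ref{dg}) and $\sinh\pi\nu\le\pi\nu e^{\pi\nu}$, we find
\be\label{uniform}
|Z-1|\le\Big(\frac b\ell+\frac\Lambda p\Big)^2K_0(bp)\,e^{bw\arccos(w/\Lambda)},
\ee
where $p=\sqrt{\Lambda^2-w^2}$ and $K_0(x)\le\sqrt{\pi/2x}\,e^{-x}$ is the modified Bessel function. The function $p-w\arccos(w/\Lambda)$ decreases from $\Lambda$ to zero as $w$ runs from $0$ to $\Lambda$. So the \emph{relative} error is exponentially small for all $w<\Lambda$. At fixed $\nu$, (\ref{uniform}) shows that the left side of (\ref{rate}) is at most $-2\Lambda$. If $\Lambda=0$, the same conclusion holds because $Z$ is bounded.

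For the opposite inequality we must exclude cancellations in $\delta I$. We do so by inverting (\ref{I}). The inversion is Cormack's formula \cite{cormack} at imaginary index:
\be\label{cormack}
\int_r^\infty\!\frac{b\,db}{\sqrt{b^2-r^2}}\cosh\!\Big(2\nu\arccos\frac rb\Big)\delta I(b)=\frac\pi2P(r),
\ee
where $P(r)=\int_r^\infty dx\,\delta g(x)$. To verify it, note that $\delta g$ is integrable on $(r,\infty)$. By Fubini's theorem the left side is $\int_r^\infty dx\,J(r,x)\delta g(x)$, with a continuous kernel bounded by $\frac\pi2\cosh\pi\nu$. For $z>1$ one has \cite{dlmf}
\begin{align}
\int_0^\infty dt\,\frac{\cos2\nu t}{\cosh^zt}&=\frac{2^{z-2}\,|\Gamma(\frac z2+i\nu)|^2}{\Gamma(z)},\\
\int_0^{\pi/2}d\theta\,\frac{\cosh2\nu\theta}{\cos^{2-z}\theta}&=\frac{\pi\,\Gamma(z-1)}{2^{z-1}\,|\Gamma(\frac z2+i\nu)|^2}.
\end{align}
Their product is $\pi/[2(z-1)]$. With $b=r/\cos\theta$, this shows that (\ref{cormack}) holds when $\delta g$ is replaced by any power $x^{-z}$. The uniqueness of the Mellin transform then gives $J=\pi/2$.

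Suppose now that the left side of (\ref{rate}) is below $-2m$, for one value of $\nu$ and some $m>0$. Then $\delta I(b)=O(e^{-mb})$, and (\ref{cormack}) gives $P(r)=O(\sqrt r\,e^{-mr})$ on the real axis. Since $\delta g$ is bounded for $\re r\ge\ell$, $P$ extends holomorphically to that half-plane, with $P(r)/r$ bounded. The function $e^{mr}P(r)/r$ is therefore of exponential type, and it is bounded on the line $\re r=\ell$ and on the real half-axis. By the Phragm\'en--Lindel\"of theorem it is bounded in both quadrants. Cauchy's estimate for $P'=-\delta g$ then yields $|\delta g|\le C|r|e^{-m\re r}$ for $\re r\ge2\ell$. Hence $\Lambda\ge m$, and (ii) is proved.\\

It remains to find how large the threshold can be. This is an interpolation problem of the kind solved by Sarason \cite{sarason}. On the interval $(0,\Lambda)$, convolution with $\mu$ is double integration, and its norm cannot exceed $\sup|g|$. The function that maximizes this norm is the lowest mode of a beam clamped at one end. Following this idea, we can give a direct proof of (iii).

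Set $\ell=1$. The equation for $\lambda$ is equivalent to $\tanh(\lambda/2)=\cot(\lambda/2)$, and we call the common value $\gamma\simeq0.734$. On $0\le k\le\lambda$ define
\be
y(k)=\frac{\cosh(k-\lambda/2)}{\cosh(\lambda/2)}+\frac{\sin(k-\lambda/2)}{\sin(\lambda/2)}
\ee
and $f(k)=y(\lambda-k)$. Then
\be\label{yf}
\begin{gathered}
y''=f,\qquad f''=y,\qquad y(0)=y'(0)=0,\\
y(\lambda)=2,\qquad y'(\lambda)=2\gamma .
\end{gathered}
\ee
Also, $y'>-\tanh(\lambda/2)+\cot(\lambda/2)=0$ inside the interval, so $f$ decreases strictly from $2$ to $0$. Extend $y$ and $f$ by zero, let $\hat y$ and $\hat f$ be their Laplace transforms, and put $g_*=\hat y/\hat f$.

We first check that $g_*$ is admissible. Integration by parts gives $r\hat f=2+\int_0^\lambda dk\,f'e^{-kr}$. For $\re r\ge0$ and $r\ne0$, the last integral is smaller in modulus than $\int|f'|=2$, and it tends to zero as $|r|\to\infty$. Also $\hat f(0)>0$, and $r\hat y$ is bounded. Thus $\hat f$ has no zeros in the closed half-plane, and $g_*$ is bounded and holomorphic there. Since $\hat f(r)=e^{-\lambda r}\hat y(-r)$, we have $|g_*|=1$ on the imaginary axis, and so $|g_*|\le1$ throughout. From (\ref{yf}),
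\be
\hat f=r^2\hat y+2(r+\gamma)e^{-\lambda r},\qquad \hat y=r^2\hat f-2(r-\gamma).
\ee
Solving these equations, we obtain
\be\label{gstar}
g_*(r)=\frac{(r-\gamma)-r^2(r+\gamma)e^{-\lambda r}}{r^2(r-\gamma)-(r+\gamma)e^{-\lambda r}},
\ee
and, as $|r|\to\infty$ in the half-plane,
\be\label{dgstar}
g_*-g_0=-\frac{2(r+\gamma)}{r^2\hat f}\,e^{-\lambda r}=-e^{-\lambda r}[1+o(1)].
\ee
So $g_*$ is admissible, and its threshold is exactly $\lambda$.

Now let $g$ be any admissible cutoff with $\Lambda\ge\lambda$, and consider $\psi=\mu*f$, whose Laplace transform is $g\hat f$. By Plancherel's theorem and (\ref{bound}),
\be
\int_0^\infty|\psi|^2dk\le\int_0^\lambda f^2dk=\int_0^\lambda y^2dk .
\ee
On $(0,\lambda)$, however, $\psi=k_+*f=y$ by (\ref{yf}). This part of $\psi$ already exhausts the available norm, so $\psi$ vanishes beyond $\lambda$. Hence $g\hat f=\hat y$ and $g=g_*$, which proves (iii).

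With units restored, the optimal cutoff is $\ell^{-2}g_*(r/\ell)$. Inserting (\ref{dgstar}) in (\ref{Z}) and using Laplace's method, we find at fixed $\nu$ and $\kappa\ell_P\to0$
\be\label{best}
Z-1\sim-\frac{\sinh\pi\nu}{\pi\nu}\sqrt{\frac{\pi}{2\lambda}}\Big(\frac{4\pi}{\kappa\ell_P}\Big)^{3/2}e^{-4\pi\lambda/\kappa\ell_P}.
\ee
This replaces the linear correction of \cite{ANOP}, and by (ii) and (iii) no admissible cutoff has a better exponent. The result also limits the scheme of \cite{HB}. A Pauli--Villars combination has $\mu=k_++\sum_i\epsilon_i\sqrt{k^2-m_i^2}\,\Theta(k-m_i)$, so its threshold is the lightest regulator mass. If it obeys (\ref{bound}) in flat space, this mass cannot exceed $\lambda/\ell$, however many regulators are used.

The function $g_*$ saturates (\ref{bound}) at every timelike separation, but its exponent can be approached by cutoffs that decay there. Let $\ell=1$ again, and let $\phi$ be the two-sided Laplace transform of a smooth, even probability density on $[-1,1]$. For small $\epsilon$, the function $g_0+\phi(\epsilon r)(g_*-g_0)$ has threshold at least $\lambda-\epsilon$. On the imaginary axis its modulus is at most $1+\epsilon^2/2$, and it approaches $-1/s^2$ faster than any power. A rescaling $g\to a^2g(ar)$, with $a^{-2}=1+\epsilon^2/2$, restores (\ref{bound}).\\

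We now turn to the sign of the rate. Suppose that $F\ge0$ at positive frequencies along a sequence $\kappa\to0$. By detailed balance, $F\ge0$ at negative frequencies too. In this limit $H(s(\tau))\to H(\tau)$ weakly, so $F(-k)\to\mu(k)/2\pi$ as a distribution. Then $\mu$ is a positive measure, and
\be
\frac{\Lambda^2}2\le\int dk\,\mu(k)=g(0^+)\le\ell^{-2}.
\ee
This is the first half of (iv).

For the second half, fix $0<\Lambda_0<\sqrt2/\ell$. Choose $\mu$ smooth and positive on $(0,\infty)$, equal to $k$ for $k\le\Lambda_0$, proportional to $k^{-2}$ for large $k$, and with $\int\mu<\ell^{-2}$. This cutoff is admissible, with $\sup|g|<\ell^{-2}$ and $\Lambda\ge\Lambda_0$. For $0<w\le\Lambda/2$ and small $\kappa$, (\ref{uniform}) gives $|Z-1|<1$, so the rate is positive.

At higher frequencies we compare with the inertial rate. For $j\le3$, the function $s^jH^{(j)}(s)$ is the Fourier transform of $(-\partial_k)^j(k^j\mu)$. The latter is integrable, and its second derivative is a finite measure. Therefore
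\be\label{Hj}
|s^jH^{(j)}(s)|\le C/(1+s^2).
\ee
Let $D(\tau)=H(s(\tau))-H(\tau)$. Since $s-\tau=O(\tau^3)$, (\ref{Hj}) shows that $D$ is continuously differentiable at $\tau=0$. Elsewhere,
\be
D''=H''(s)-H''(\tau)+\frac{\kappa^2}4\big[s^2H''(s)+sH'(s)\big].
\ee
The bracket has a bounded integral over $\tau$, by (\ref{Hj}) and $ds/d\tau\ge1$. For the first two terms we write the difference as an integral of $H'''$, exchange the integrations, and use $|s-\tau|\le\kappa^2|s|^3/24$:
\be
\int d\tau\,|H''(s)-H''(\tau)|\le\frac{\kappa^2}{24}\int dx\,|x^3H'''(x)| .
\ee
So $\int|D''|d\tau\le C'\kappa^2$, and two integrations by parts in (\ref{F}) give
\be
\Big|F(-w)-\frac{\mu(w)}{2\pi}\Big|\le\frac{C'\kappa^2}{4\pi^2w^2}.
\ee
Because $w^2\mu(w)$ has a positive lower bound on $w\ge\Lambda/2$, we conclude that $F(-w)>0$ there for small $\kappa$. Detailed balance gives $F(w)>0$, and (iv) is proved.\\

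Equation (\ref{F}) imposes the cutoff after the angles have been integrated out, as in \cite{ANOP}. Let us now impose it before. We count the outgoing quanta that cross a static surface at proper distance $\rho\ll\kappa^{-1}$ from the horizon. In this step we use the leading near-horizon approximation: the metric is $-dU\,dV+dx_\perp^2$, the two-point function is $G(\sigma)=g(\sqrt\sigma)/4\pi^2$, and the projection on a low partial wave is an integral over the transverse plane. The Klein--Gordon product with an outgoing mode gives
\be
F_\rho(w)=\frac1\pi\int d\tau\,e^{-iw\tau}\int d^2x_\perp\,\partial_{u_1}\partial_{u_2}G(\sigma_\parallel+x_\perp^2),
\ee
where $\partial_u=-\kappa U\partial_U$ and $\sigma_\parallel=-(U_1-U_2)(V_1-V_2)$. On the surface $UV=-\rho^2$ one has $\sigma_\parallel=-4\rho^2\sinh^2(\kappa\tau/2)$ and $U_1U_2(V_1-V_2)^2=-\rho^2\sigma_\parallel$. The transverse integral, taken with $\tau$ in the strip, is then $-\pi\kappa^2\rho^2\sigma_\parallel G'(\sigma_\parallel)$. So $g$ is replaced by $-\frac r2g'(r)$, which leaves $g_0$ unchanged. The same contour shift as before gives (\ref{Zdef}) with
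\be\label{Zrho}
Z_\rho=-\frac{\sinh\pi\nu}{2\pi\nu}\,b^3I'(b)\Big|_{b=2\rho}.
\ee
This is even in $\nu$, so detailed balance holds on every such surface.

Assume $\Lambda>0$. Cauchy's estimate and (\ref{dg}) give $\delta I'(b)=O(e^{-\Lambda b})$. A faster exponential decay would pass to $\delta I=-\int_b^\infty\delta I'$ and contradict (ii). Cauchy's estimate also gives $|rg'(r)|\le\ell^{-2}$ on the real axis, while $rg'=O(r^{-2})$ at large $r$. Hence $bI'(b)=O(\ln b)$ at small $b$. At fixed $\nu$, therefore,
\begin{align}
\limsup_{\rho\to\infty}\,\rho^{-1}\ln|Z_\rho-1|&=-2\Lambda,\label{far}\\
Z_\rho&=O(\rho^2\ln\rho)\quad(\rho\to0).\label{near}
\end{align}
The optimal constant (\ref{main}) thus governs the four-dimensional flux too, with $\rho$ in place of $\kappa^{-1}$. Equation (\ref{near}) bears on Helfer's objection. A typical Hawking quantum has local frequency of order $1/\rho$. Where this is far above the Planck scale, the bounded two-point function carries no flux. The flux builds up across a layer a few Planck lengths thick, which is possible because the cut-off $G$ does not obey the wave equation \cite{HB}.\\

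Finally, we can dispense with the near-horizon approximation if we ask only for accuracy to all orders in $\ell$. Consider any Hadamard state of a free scalar field on a four-dimensional globally hyperbolic spacetime. As in \cite{FH}, a detector is described by a smooth function $h$ of compact support, and its count is $G(\bar h,h)$. The field equation allows us to replace $h$ by a test function $\varphi$ supported in an arbitrarily thin layer around a spacelike Cauchy surface. This is the surface formula of \cite{FH,ANOP}, averaged across the layer. In a thin enough layer, causally related points are close together. The Hadamard condition \cite{KW} then states that, on the support of $\varphi$,
\be
4\pi^2G=\chi\big(\Delta^{1/2}r^{-2}+v\ln r^2\big)+R .
\ee
Here $r^2$ is the squared geodesic distance with the usual $i0$ prescription, $\Delta$ is the Van Vleck determinant, $v$ is smooth and geometric, and $R$ is continuous. The smooth window $0\le\chi\le1$ is supported near the diagonal and equals one around the causally related pairs.

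Take $g=\ell^{-2}g_1(r/\ell)$, where $g_1$ is a fixed admissible function with positive threshold and $\sup|g_1|<1$, such as one constructed for (iv). Choose the window and the layer so narrow that $\sup(\chi\Delta^{1/2})\sup|g_1|<1$, and define
\begin{align}
4\pi^2G_\ell&=\chi\big(\Delta^{1/2}g+v\,[\ln r^2+\delta L]\big)+R,\\
\delta L(r)&=-2\int_0^\infty d\xi\,(r+\xi)\,\delta g(r+\xi).
\end{align}
We claim that, for small $\ell$, $|G_\ell|<\ell_P^{-2}$ at \emph{every} pair of points that enters the count, and that for each $n\ge3$
\be\label{allorders}
|G_\ell(\bar\varphi,\varphi)-G(\bar h,h)|\le C_n\ell^{\,n-2},
\ee
with $C_n$ independent of the state.

For the first claim, note that $\Lambda\propto1/\ell$. By (\ref{dg}), $\ln r^2+\delta L=O(1/\ell)$ for bounded $|r|\ge\ell$. Its derivative is $2rg$, so the same estimate holds for $|r|\le\ell$. Thus $4\pi^2G_\ell=\chi\Delta^{1/2}g+O(1/\ell)$, which is below $\ell^{-2}$ in modulus.

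For (\ref{allorders}), use normal coordinates $(X^0,\mathbf X)$ for $x_1$ about $x_2$. Then $r=(z^2+\mathbf X^2)^{1/2}$, with $z=iX^0+0$. When $z$ is continued to $x\equiv\re z>0$, we have $\re r\ge x$, since $2(\re r)^2=|r^2|+\re r^2$ and $|r^2|\ge|z|^2-\mathbf X^2$. By (\ref{dg}), each of the functions $\Psi=\delta g,\ \delta L$ is holomorphic in $z$ and, for bounded $X$, obeys
\be
|\Psi|\le C(1+x)\Big(\frac1\ell+\frac1x\Big)^2e^{-\Lambda x}.
\ee
Its $n$th primitive in $z$,
\be
\frac{(-1)^n}{(n-1)!}\int_0^\infty d\xi\,\xi^{n-1}\Psi(z+\xi),
\ee
is therefore $O(\ell^{n-2})$, uniformly down to $x=0$. We now integrate by parts $n$ times in $X^0$. The derivatives fall on smooth, compactly supported factors that depend neither on $\ell$ nor on the state, and (\ref{allorders}) follows.

For a black hole that is stationary outside the collapsing body, place the layer at a fixed time before the detection, and translate $h$, $\varphi$ and $\chi$ to late times along the Killing flow. The constants $C_n$ do not change. The late-time counting rate of \cite{FH}, with all its partial waves and greybody factors, is then reproduced to all orders in $\ell_P$, uniformly in time. The bound on $G_\ell$ is also uniform in time when the state is stationary.

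These results concern cutoffs on the two-point function, and like the excision of \cite{ANOP} they are effective descriptions. No admissible $g$ belongs to a field theory with a positive inner product: the K\"all\'en--Lehmann representation would make $\mu$ positive and nondecreasing, and $g(0^+)$ infinite. The positivity in (iv) is that of the rate (\ref{F}) only. Nor do we address trans-Planckian interactions with infalling matter and fields \cite{jacobson26}, which have been argued to stop the radiation in some nonlocal models \cite{ho}.

In summary, the invariant bound $|G|\le\ell_P^{-2}$ is compatible with the exact Hawking temperature, and with Planck's law in relative terms up to Planckian frequencies. The smallest correction it allows decays as $e^{-4\pi\lambda/\kappa\ell_P}$, and the optimal constant is $\sqrt2$ instead of $\lambda$ when negative rates are excluded.

\end{document}
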